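\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\rSL}{\mathrm{SL}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ot}{\otimes}

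\title{\bf Locally trivial quantum principal bundles on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the standard quantization of $G\to G/P$ is a locally trivial
quantum principal bundle, in the sheaf theoretic sense of Aschieri, Fioresi
and Latini, for every semisimple group $G$, every parabolic subgroup $P$ and
every invertible value of $q$ in any commutative ring. Its multiparametric
deformations are always locally cleft. Away from roots of unity we determine
which of them are locally trivial.
\end{abstract}

\tableofcontents

\section{Introduction}

The projection of a semisimple group $G$ onto a flag variety $G/P$ is a
principal bundle, and the Gauss decomposition trivializes it on the Weyl
translates of the big cell. The base has no nonconstant regular functions, so
a single Hopf--Galois extension cannot describe the quantization of this
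bundle. For this reason Aschieri, Fioresi and Latini \cite{afl} define a
quantum principal bundle to be a locally cleft sheaf of comodule algebras, and
propose to obtain one by localizing the quantum group $\cO_q(G)$ at
homogeneous coordinates of $G/P$.

Their main theorem \cite[Theorem 4.8]{afl} is conditional. It assumes that the
homogeneous coordinate ring is generated in degree one, that the powers of
each coordinate form an Ore set, that the Ore localizations can be iterated in
any order, and that the resulting sheaf is locally cleft. The examples treated
there are $\rSL_n\to\mathbf P^{n-1}$ and its twists, in characteristic zero.

Here we remove all four assumptions for the Drinfeld--Jimbo quantization of an
arbitrary pair $(G,P)$, and we strengthen the conclusion from locally cleft to
\emph{locally trivial} (Theorem \ref{main}). We also show that the charts form
a faithfully flat cover and that the ring of global sections is $\cO_q(G)$.
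The ground ring is any commutative $\Z[q,q^{-1}]$-algebra, so all roots of
unity and all characteristics are included. We invert only the coordinates of
extremal weight, which for the Pl\"ucker embedding of a Grassmannian are all
of them. On an intersection of charts we invert them simultaneously, since the
assumption on iterated localizations is already false for the Grassmannian of
planes in $\C^4$.

The trivializations come from the braid group. The algebra $\cO_q(P)$ is a
localization of a subalgebra $C$ of $\cO_q(G)$. Lusztig's operator $T_w$ does
not respect the product of $\cO_q(G)$, but it does respect that of $C$ when
$w$ is a minimal coset representative, and its restriction to $C$ extends to
the required cleaving map.

The closest earlier result besides \cite{afl} is due to \v Skoda \cite{sk1},
who obtained local triviality for $\rSL_n\to\rSL_n/B$ from the noncommutative
Gauss decomposition and suggested treating partial flags of type $A$ by the
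same method. The sheaf approach has been pursued in \cite{aflw,flp,akl}, with
projective spaces as the worked examples. For generic $q$, the Ore and
covering properties of extremal coordinates on the full flag variety go back
to Joseph \cite{jo1,jo2} and Lunts--Rosenberg \cite{lr}; see also \cite{ta1}
and, for quantum minors, \cite{sk2}. Tanisaki \cite{ta2} proved the covering
property at roots of unity by means of the quantum Frobenius map, and braid
operators serve to move between charts in his work too. Propositions \ref{ore}
and \ref{cover} are versions of these known results for $G/P$, with proofs
uniform in $q$. For $P=B$ and generic $q$ the description of $\cO_q(P)$ as a
localization is also known, see e.g.\ \cite[\S2]{io}. To our knowledge the
trivializations for general $(G,P)$, the computation of the sections on all
intersections of charts, and the criterion for twists are new.

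\medskip
The paper is arranged as follows.

Section \ref{s2} fixes the definitions and lists the facts on quantum groups
that we use. Section \ref{s3} studies localizations at extremal coordinates
and computes their intersections.

In Section \ref{s4} we construct the cleaving maps and the sheaf, and we
collect the results in Theorem \ref{main}.

Section \ref{s5} makes the cleaving maps explicit for Grassmannians and
shows how the assumptions of \cite{afl} can fail.

In Section \ref{s6} we prove that every multiparametric twist of the bundle is
locally cleft. For $G$ simple, over a domain in which $q$ is not a root of
unity, it is locally trivial exactly when the commutator of the twist is Weyl
invariant.

\section{Principal bundles and quantum groups}\label{s2}

Put $\Z_q=\Z[q,q^{-1}]$. The ground ring $R$ is a nonzero commutative
$\Z_q$-algebra. We write $a\doteq b$ when $a=\pm q^mb$ for some $m\in\Z$.

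\subsection{Sheaves of comodule algebras}

\begin{definition}[\cite{afl}]
Let $H$ be a Hopf algebra. A right $H$-comodule algebra $E$ is \emph{cleft}
if there is a convolution invertible comodule map $j:H\to E$, and
\emph{trivial} if there is a comodule algebra map $j:H\to E$. A sheaf $\cF$ of
$H$-comodule algebras on a space $M$ is a \emph{quantum principal bundle} over
$(M,\cF^{\co H})$ if $\cF(U)$ is cleft for all $U$ in some open cover. It is
\emph{locally trivial} if the cover can be chosen with all $\cF(U)$ trivial.
\end{definition}

\begin{observation}\label{smash}
A comodule algebra map $j:H\to E$ has convolution inverse $j\circ S$. The map
$p(a)=a_{(0)}j(Sa_{(1)})$ is a projector onto $E^{\co H}$, and
$b\ot h\mapsto bj(h)$ is an isomorphism from the smash product
$E^{\co H}\#H$ onto $E$, with inverse $a\mapsto p(a_{(0)})\ot a_{(1)}$ (cf.\
\cite[\S7.2]{mo}). Being the image of $p$, the algebra $E^{\co H}$ commutes
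with change of the ground ring.
\end{observation}

\subsection{The classical bundle}

Let $G$ be a connected complex semisimple group, $X$ the character lattice of
a maximal torus, $X^+$ the dominant characters and $W$ the Weyl group. Denote
by $\alpha_i,\omega_i,s_i$ the simple roots, fundamental weights and simple
reflections, and put $\nu_i=\langle\nu,\alpha_i^\vee\rangle$. The invariant
form is normalized by $(\alpha,\alpha)=2$ for short roots. Let $P\ne G$ be the
standard parabolic subgroup whose Levi factor $L$ has simple roots $\alpha_i$,
$i\in J$, and Weyl group $W_J$. We fix a projective embedding of $G/P$, that
is, a weight $\lam\in X^+$ with $\lam_i=0$ exactly for $i\in J$.

Let $\cI\subset W$ be the set of minimal length representatives of $W/W_J$.
The opens $U_w=wB^-P/P$, $w\in\cI$, cover $G/P$. As in \cite{afl}, we give
$G/P$ the topology with basis
$$U_I=\bigcap_{w\in I}U_w,\qquad\emptyset\neq I\subset\cI .$$
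For $x\in G/P$ put $I(x)=\{w\in\cI\mid x\in U_w\}$. We have $I(wP)=\{w\}$, so
$U_w$ is the smallest open set containing $wP$.

\begin{observation}\label{divisors}
Put $K(I)=\{w\omega_i\mid w\in I,\ i\notin J\}$. For
$u=w\omega_i\in K(\cI)$ let $Z_u\subset G/P$ be the zero locus of the
coordinate of weight $u$ in the $i$-th fundamental representation. The $Z_u$
are translates of Schubert divisors, hence irreducible. They are pairwise
distinct, since $yP\notin Z_u$ if and only if $y\omega_i=u$. The complement of
$U_I$ is $\bigcup_{u\in K(I)}Z_u$. So $U_I$ meets every $Z_u$ with
$u\notin K(I)$, and
$$\bigcap_{x\in U_I}K(I(x))=K(I).$$
\end{observation}

\subsection{The quantum group}

We follow the conventions of \cite{lu1}. Let $\bU$ be the quantized enveloping
algebra of $G$ over $\Q(q)$, with
$\Delta E_i=E_i\ot1+\tilde K_i\ot E_i$ and
$\Delta F_i=F_i\ot\tilde K_i^{-1}+1\ot F_i$. Let $\cU$ be the
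$\Z_q$-subalgebra generated by the divided powers $E_i^{(n)},F_i^{(n)}$ and
the $K$'s, and let $\cU^+$, $\cU^-$ be generated by the $E_i^{(n)}$,
respectively the $F_i^{(n)}$. The modified form $\dot\cU$ is spanned by the
elements $x^-x^+1_\mu$, where $x^\pm\in\cU^\pm$ are monomials in the divided
powers and $1_\mu$ is the projector on weight $\mu$. All $\bU$-modules are
finite dimensional with weights in $X$, and $V(\nu)$ is the simple one with
highest weight vector $v_\nu$.

Let $\bA$ be the Hopf algebra spanned by the matrix coefficients
$c_{\xi,v}(x)=\xi(xv)$, with product
$c_{\xi,v}c_{\xi',v'}=c_{\xi\ot\xi',v\ot v'}$. If $v$ has weight $\nu$ and
$\xi$ is supported on weight $\mu$, we say that $\xi$ has weight $\mu$ and
that $c_{\xi,v}$ is homogeneous of \emph{left weight} $\mu$ and \emph{right
weight} $\nu$. Define
$$A_{\Z_q}=\{f\in\bA\mid f(\dot\cU)\subset\Z_q\},\qquad
A=\cO_q(G)=R\ot_{\Z_q}A_{\Z_q}.$$
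This algebra is graded by $X\times X$, and $\cU$ acts on it from the right by
$(f\cdot x)(y)=f(xy)$. The action of $E_i$ lowers the left weight by
$\alpha_i$ and that of $F_i$ raises it. For homogeneous $f,g$ and $Y=E_i$ or
$F_i$ there are integers $m_r$ with
\begin{equation}\label{leibniz}
(fg)\cdot Y^{(n)}=\sum_{r=0}^n q^{m_r}(f\cdot Y^{(r)})(g\cdot Y^{(n-r)}).
\end{equation}

We shall use the following results of Lusztig.

\begin{itemize}
\item[(L1)] $A_{\Z_q}$ is a Hopf algebra, free on the basis dual to the
canonical basis of $\dot\cU$. In particular $A$ embeds in
$\mathrm{Hom}_{\Z_q}(\dot\cU,R)$. For $R=\C$ and $q=1$ it is $\cO(G)$
\cite[29.5]{lu1}, \cite[\S\S3--4]{lu2}.

\item[(L2)] The lattice $\cU^-v_\nu$ is free on the canonical basis of
$V(\nu)$. The annihilator of $v_\nu$ in $\cU^-$ is
$\sum_i\sum_{r>\nu_i}\cU^-F_i^{(r)}$ \cite[14.3.2, 14.4.11]{lu1}.

\item[(L3)] There is a formal sum $\Theta=1\ot1+\sum_k y_k^-\ot y_k^+$, with
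$y_k^\pm\in\cU^\pm$ homogeneous of opposite nonzero degrees, such that
$v'\ot v\mapsto q^{-(\mu,\mu')}\Theta(v\ot v')$, for $v,v'$ of weights
$\mu,\mu'$, is a module isomorphism $M'\ot M\to M\ot M'$ (after adjoining a
root of $q$) \cite[24.1.6, 32.1.5]{lu1}.

\item[(L4)] The lattice in $V(\nu)\ot V(\nu')$ has a basis $b\diamond b'$,
indexed by pairs of canonical basis vectors, such that
$b\diamond b'-b\ot b'$ is a sum of tensors whose first factor has weight
strictly lower than $b$. The embedding of $V(\nu+\nu')$ with
$v_{\nu+\nu'}\mapsto v_\nu\ot v_{\nu'}$ takes the canonical basis to a subset
of this basis \cite[27.1.7, 27.3.2]{lu1}, \cite[1.13]{lu2}.

\item[(L5)] The operator $T_i=T''_{i,1}$ maps weight $\mu$ bijectively to
weight $s_i\mu$ in every module. On each weight space $T_i^{\pm1}$ is given by
a universal $\Z_q$-combination of products of divided powers. Conjugation by
$T_i$ is an automorphism $x\mapsto T_i(x)$ of $\cU$ preserving the counit. On
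a tensor product
$$T_i^{-1}=\Big(\sum_{n\ge0}\kappa_nF_i^{(n)}\ot E_i^{(n)}\Big)
(T_i^{-1}\ot T_i^{-1}),\qquad\kappa_n\in\Z_q,\quad\kappa_0=1,$$
and the sum has an inverse of the same form, with coefficients
$\kappa_n'\in\Z_q$ \cite[5.2, 5.3.4, 37.1, 41.1.2]{lu1}.
\end{itemize}

Define linear automorphisms of $A$ by
$\tau_i(c_{\xi,v})=c_{\xi\circ T_i^{-1},v}$. They preserve every graded
$\cU$-submodule and satisfy
$\Delta\tau_i=(\tau_i\ot\mathrm{id})\Delta$ and
$\tau_i(f\cdot x)=\tau_i(f)\cdot T_i(x)$. By (L5),
\begin{align}
\tau_i(fg)&=\sum_n\kappa_n\,\tau_i(f\cdot F_i^{(n)})\,
\tau_i(g\cdot E_i^{(n)}),\label{T1}\\
\tau_i(f)\tau_i(g)&=\sum_n\kappa'_n\,
\tau_i\big((f\cdot F_i^{(n)})(g\cdot E_i^{(n)})\big).\label{T2}
\end{align}
For each $w\in W$ we fix a reduced expression $s_{i_1}\cdots s_{i_r}$ and put
$\tau_w=\tau_{i_1}\cdots\tau_{i_r}$.

\section{Localizations of quantum flag varieties}\label{s3}

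\subsection{Homogeneous coordinates}

For $\nu\in X^+$ let $\Gamma_\nu\subset A$ be the free $R$-module with basis
$x_b=c_{b^*,v_\nu}$, where $b^*$ runs through the dual canonical basis of
$V(\nu)$. We consider the algebras
$$\Gamma=\tilde\cO_q(G/P)=\bigoplus_{n\ge0}\Gamma_{n\lam}\ \subset\
\hG=\bigoplus_\nu\Gamma_\nu .$$
The second sum runs over all dominant weights and is formed in the quantum
group of the simply connected cover of $G$.

For a weight $u\in W\nu$, the part of $\Gamma_\nu$ of left weight $u$ has rank
one. Let $d_u$ be its basis vector. Then $\tau_i(d_u)\doteq d_{s_iu}$, and
$d_\nu d_{\nu'}=d_{\nu+\nu'}$ for dominant $\nu,\nu'$. The element $d=d_\lam$
is the quantum section of \cite{afl}.

Let $g\in A$ and $x\in\Gamma_\nu$ be homogeneous. Since $\Theta$ fixes every
vector $v\ot v_\nu$, (L3) gives
\begin{equation}\label{comm}
gx=q^{m}xg+\sum_kq^{m_k}(x\cdot y_k^+)(g\cdot y_k^-).
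\end{equation}
The exponents are integers because left and right weights are congruent
modulo the root lattice.

\begin{lemma}\label{square}
We have $\Gamma_\nu\Gamma_{\nu'}=\Gamma_{\nu+\nu'}$. If $x\in\Gamma_\nu$ has
left weight $\mu\notin W\nu$, then $x^2$ is a linear combination of products
$x_bx_{b'}$ of elements of $\Gamma_\nu$ whose left weights are distinct and
have sum $2\mu$.
\end{lemma}

\begin{proof}
We may take $R=\Z_q$. Let $\Sigma$ be the set of pairs $(b,b')$ with
$b\diamond b'\in V(\nu+\nu')$. By (L4) the matrix of the functionals
$b^*\ot b'^*$, $(b,b')\in\Sigma$, on the canonical basis of $V(\nu+\nu')$ is
unitriangular. So the products $x_bx_{b'}$, $(b,b')\in\Sigma$, form a basis of
$\Gamma_{\nu+\nu'}$.

Now let $\nu'=\nu$, and suppose that both members of $(b,b')\in\Sigma$ have
weight $\mu$. The map in (L3) acts on $V(2\nu)$ by $q^{-(\nu,\nu)}$. Apply it
to $b\diamond b'$, multiply by $\Theta^{-1}$, and take the component of
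weights $(\mu,\mu)$. This gives
$q^{-(\mu,\mu)}b'\ot b=q^{-(\nu,\nu)}b\ot b'$. Hence $(\mu,\mu)=(\nu,\nu)$,
that is, $\mu\in W\nu$. The second claim follows by expanding $x^2$ in the
basis above.
\end{proof}

\subsection{Ore conditions}

If $(u,\alpha_i)\ge0$ then $d_u\cdot F_i^{(n)}=0$ for $n>0$, and if
$(u,\alpha_i)\le0$ then $d_u\cdot E_i^{(n)}=0$ for $n>0$. So (\ref{T1}) gives
\begin{equation}\label{conj}
\begin{array}{ll}
\tau_i(d_ug)\doteq d_{s_iu}\,\tau_i(g)&\text{ if }(u,\alpha_i)\ge0,\\[2pt]
\tau_i(gd_u)\doteq\tau_i(g)\,d_{s_iu}&\text{ if }(u,\alpha_i)\le0 .
\end{array}
\end{equation}
Following a reduced expression of $w$ we obtain, for dominant $\nu,\nu'$,
\begin{equation}\label{conjw}
\tau_w(d_\nu g)\doteq d_{w\nu}\tau_w(g),\qquad
d_{w\nu}d_{w\nu'}\doteq d_{w(\nu+\nu')} .
\end{equation}
In particular $d_u^N\doteq d_{Nu}$.

\begin{proposition}\label{ore}
Let $D$ be one of $A$, $\Gamma$, $\hG$. Every family of elements $d_u\in D$
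generates a left and right Ore set of non zero divisors in $D$.
\end{proposition}

\begin{proof}
For $\nu$ dominant, $f$ homogeneous and monomials $x^\pm\in\cU^\pm$, the
coproduct formulas give
$(d_\nu f)(x^-x^+)\doteq f(x^-x^+)\doteq(fd_\nu)(x^-x^+)$. By (L1), $d_\nu$ is
not a zero divisor, and by (\ref{conj}) neither is any $d_u$. A multiplicative
set generated by Ore sets is Ore, so it remains to treat the powers of one
$d_u$.

If $u$ is antidominant, (\ref{comm}) gives $gd_u\doteq d_ug$ for homogeneous
$g$, and we are done. Suppose then that the powers of $e=d_u$ are Ore and that
$(u,\alpha_i)<0$. We prove the same for $e'=d_{s_iu}$.

We first claim that, given $x\in\cU$ and $m\ge0$,
\begin{equation}\label{cont}
(e^ND)\cdot x\subset e^mD,\qquad(De^N)\cdot x\subset De^m
\qquad\text{for }N\gg0 .
\end{equation}
The $x$ with this property for all $m$ form a subalgebra containing the
$K$'s. So let $x=Y^{(n)}$ as in (\ref{leibniz}), and use induction on $n$.
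Apply (\ref{leibniz}) to $e^mb$ with $b\in e^{N-m}D$. The term $r=0$ lies in
$e^mD$. For $r>0$, the Ore condition gives $m'$ with
$(e^m\cdot Y^{(r)})e^{m'}\in e^mD$, and by induction
$b\cdot Y^{(n-r)}\in e^{m'}D$ for $N\gg0$. This proves the first inclusion,
and the second is symmetric.

Fix $g\in D$. By (\ref{T2}), $e'^N\tau_i(g)$ is a combination of the elements
$$\tau_i\big((e^N\cdot F_i^{(n)})(g\cdot E_i^{(n)})\big),$$
where $n$ is bounded in terms of $g$ alone. By (\ref{cont}) and the Ore
condition for $e$, for $N\gg0$ they all lie in $\tau_i(De)=De'$. Likewise, by
(\ref{T1}), $\tau_i(ge'^N)$ is a combination of the elements
$$\tau_i(g\cdot F_i^{(n)})\,\big(e^N\cdot T_i(E_i^{(n)})\big)$$
with $n$ bounded. For $N\gg0$ they lie in $eD=\tau_i(e'D)$, so that
$ge'^N\in e'D$.
\end{proof}

\begin{proposition}\label{cover}
Let $M$ be a left or right $A$-module on which every $d_{w\lam}$ acts locally
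nilpotently. Then $M=0$.
\end{proposition}

\begin{proof}
Choose a total order on the group $X$ for which the $\alpha_i$ are positive.
List the basis $x_1,\dots,x_m$ of $\Gamma_\lam$ by nondecreasing left weight,
and put $\mathfrak a_k=\sum_{l\le k}x_lA$. By (\ref{comm}) and induction,
$\mathfrak a_k$ is a two-sided ideal, equal to $\mathfrak a_{k-1}+Ax_k$.
Since $\Delta d\in A\ot\Gamma_\lam$ and $S(d_{(1)})d_{(2)}=1$, we have
$\mathfrak a_m=A$.

Let $M_k$ be the submodule of elements annihilated by $\mathfrak a_k$. Either
$x_k$ is one of the $d_{w\lam}$, or $x_k^2\in\mathfrak a_{k-1}$ by Lemma
\ref{square}. In both cases $x_k$ is locally nilpotent on $M_{k-1}$, so
$M_{k-1}\ne0$ implies $M_k\neq0$. But $M_0=M$ and $M_m=0$.
\end{proof}

\subsection{Intersections of localizations}

Let $\Omega=\bigcup_iW\omega_i$. The next lemma expresses that the $d_u$,
$u\in\Omega$, are pairwise coprime, although they need not commute up to a
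scalar.

\begin{lemma}\label{coprime}
For distinct $u,u'\in\Omega$, right multiplication by $d_u$ is injective on
$\hG/d_{u'}\hG$.
\end{lemma}

\begin{proof}
A map of finitely generated projective $\Z_q$-modules which is injective
modulo every maximal ideal is split injective. By Proposition \ref{ore} this
applies to left multiplication by $d_{u'}$ on each $\Gamma_\nu$. So over
$\Z_q$ the components of $\hG/d_{u'}\hG$ of fixed right weight are finitely
generated projective. Applying the same principle to right multiplication by
$d_u$, we may assume that $R$ is a residue field of $\Z_q$, hence a
\emph{finite} field. Write $u'=w\omega_j$ and $e=d_{\omega_j}$.

\smallskip
\emph{Step 1: the product of nonzero homogeneous elements of $\hG/e\hG$ is
nonzero.} By (\ref{comm}) with $g=e$ the ideal $e\hG$ is two-sided, and by
(\ref{leibniz}) it is stable under $\cU^-$. By (L2), restriction identifies
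$\Gamma_\nu$ with the functionals on $\cU^-$ that vanish on $\cU^-F_i^{(r)}$
whenever $r>\nu_i$. Moreover $ef$ and $f$ have the same restriction to
$\cU^-$. Thus $f\in\Gamma_\nu$ lies in $e\hG$ if and only if it vanishes on
$\cU^-F_j^{(\nu_j)}$. In particular $d_{s_j\nu}\notin e\hG$. If the class of a
homogeneous $f\in\Gamma_\nu$ is nonzero and is killed by all $F_i^{(r)}$,
$r>0$, then $f(F_j^{(\nu_j)})\neq0$, so $f$ is a multiple of $d_{s_j\nu}$.

Suppose $ab=0$ for nonzero homogeneous classes $a,b$. Keeping their right
weights fixed, choose them with maximal sum of left weights. Given $i$, let
$m,n$ be maximal with $a\cdot F_i^{(m)}\ne0$ and $b\cdot F_i^{(n)}\neq0$.
Applying $F_i^{(m+n)}$ gives $(a\cdot F_i^{(m)})(b\cdot F_i^{(n)})=0$, so
$m=n=0$. Hence $a,b$ are multiples of some $d_{s_j\nu}$, $d_{s_j\nu'}$, whose
product is nonzero by (\ref{conjw}). This is a contradiction.

\smallskip
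\emph{Step 2: for $x\in\cU$ and any weight $\mu$, we have
$d_{N\mu}\cdot x=\eps(x)d_{N\mu}$ for all sufficiently divisible $N$.} Using
the $\tau_i$ we may assume $\mu$ dominant, and it suffices to check generators
$x$. The claim is clear for $F_i^{(r)}$, and it holds for the $K$'s because
$q$ has finite order $\ell$. The element $d_{N\mu}\cdot E_i^{(r)}$ is
determined by its value at $F_i^{(r)}$, a Gaussian binomial coefficient. Up to
a power of $q$ this is the coefficient of $z^r$ in
$$\prod_{s=0}^{N\mu_i-1}\big(1+q^{s(\alpha_i,\alpha_i)}z\big).$$
If $p=\mathrm{char}\,R$ and $\ell p^m$ divides $N$, this polynomial is a
$p^m$-th power, so the coefficient vanishes for $0<r<p^m$.

\smallskip
\emph{Step 3.} Let $a$ be homogeneous with $ad_u\in d_{u'}\hG$. Write
$a=\tau_w(a')$ and $u=wu''$. By Step 2, (\ref{T1}) and (\ref{conjw}), for
sufficiently divisible $N$,
$$\tau_w(a'd_{u''}^N)\doteq a\,d_u^N\in d_{u'}\hG=\tau_w(e\hG).$$
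Since $u''\in\Omega$ and $u''\neq\omega_j$, we have $d_{u''}\notin e\hG$ for
weight reasons. Step 1 gives $a'\in e\hG$, that is, $a\in d_{u'}\hG$.
\end{proof}

For $K\subset\Omega$ let $\hG_K\subset\hG_\Omega$ be the localization of $\hG$
at the Ore set generated by the $d_u$, $u\in K$.

\begin{proposition}\label{meet}
$\hG_K\cap\hG_{K'}=\hG_{K\cap K'}$ for all $K,K'\subset\Omega$.
\end{proposition}

\begin{proof}
Put $D=\hG_{K\cap K'}$ and suppose that $z\in\hG_K\cap\hG_{K'}$ is not in $D$.
The right $\hG$-module $M=(z\hG+D)/D$ is nonzero. It lies in $s^{-1}D/D$ for
some $s=d_{u_1}\cdots d_{u_r}$ with $u_k\in K$. The chain
$$D\subset d_{u_r}^{-1}D\subset d_{u_r}^{-1}d_{u_{r-1}}^{-1}D\subset\dots
\subset s^{-1}D$$
has quotients $D/d_{u_k}D$, which vanish when $u_k\in K'$. So a nonzero
submodule of $M$ embeds in $D/d_uD$ for some $u\in K\setminus K'$. Now
$D/d_uD$ is the localization of $\hG/d_u\hG$ at an Ore set that acts
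injectively, by Lemma \ref{coprime}. It therefore contains $\hG/d_u\hG$ as an
essential submodule, and a nonzero submodule $M'\subset M$ embeds in
$\hG/d_u\hG$.

In the same way a nonzero submodule $M''\subset M'$ embeds in
$\hG/d_{u'}\hG$ for some $u'\in K'\setminus K$. On $M''$ the element $d_u$ is
locally nilpotent by the Ore condition, and injective by Lemma \ref{coprime}.
This is impossible.
\end{proof}

\section{Locally trivial bundles from parabolic quotients}\label{s4}

\subsection{The quantum parabolic subgroup}

In this subsection $R=\Z_q$. Let $\bU_P\subset\bU$ be the Hopf subalgebra
generated by the $K$'s, all the $E_i$, and the $F_i$ with $i\in J$. Let $\pi$
denote restriction of functionals to $\bU_P$, and put
$$H=\cO_q(P)=\pi(A),\qquad t=\pi(d).$$
The line through $v_\lam$ is $\bU_P$-stable, so $t$ is grouplike, with inverse
$\pi(Sd)\in H$.

Every weight $\mu$ of $V(\nu)$ satisfies $(\lam,\mu)\le(\lam,\nu)$. We call
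$\mu$ a \emph{top weight} if equality holds. The top weight spaces form a
$\bU_P$-submodule, which is the simple module $V_L(\nu)$ for the Levi factor.
Let $\bC\subset\bA$ be spanned by the $c_{\xi,v}$ with $\nu\in X^+$,
$v\in V(\nu)$ and $\xi$ of top weight, and put $C=\bC\cap A$.

If $\xi,\xi'$ have top weights, the weight of $\xi\ot\xi'$ maximizes
$(\lam,\cdot)$ on $V(\nu)\ot V(\nu')$, hence on each simple summand where it
occurs. So $C$ is a subalgebra. It contains $d$, and
$\Delta\bC\subset\bC\ot\bA$.

\begin{lemma}\label{gauss}
The map $\pi$ is injective on $C$, and $H=\bigcup_{N\ge0}t^{-N}\pi(C)$. The
$\Z_q$-module $H$ is flat.
\end{lemma}

\begin{proof}
An element $c\in\bC$ vanishes on $x^-x^+1_\mu$ whenever the monomial $x^-$
involves some $F_i$ with $i\notin J$. Its values on the other $x^-x^+1_\mu$
are determined by $\pi(c)$. Hence $\pi$ is injective on $\bC$, and $c\in C$ as
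soon as these other values lie in $\Z_q$, for instance if $\pi(c)\in H$.

Let $f=c_{\xi,v}\in A$ with $v\in M$. Write $M=\bigoplus_sV_L(\mu_s)$ as a
module for the Levi factor, and take $N$ so large that all $N\lam+\mu_s$ are
dominant. Then
$$M':=V(N\lam)\ot M\simeq\bigoplus_sV(N\lam+\mu_s).$$
Indeed, the operator $\partial$ sending $e^\mu$ to the quotient in Weyl's
character formula is linear over $W$-invariants and satisfies
$\partial(\ch V_L(\mu))=\partial(e^\mu)$. So
$\ch M'=\partial(e^{N\lam}\ch M)=\sum_s\ch V(N\lam+\mu_s)$.

Let $Y\subset M'^*$ be spanned by the functionals of top weight on these
summands. Then $\dim Y=\sum_s\dim V_L(\mu_s)=\dim M$. The subspace
$v_{N\lam}\ot M$ is $\bU_P$-stable and generates $M'$ under $\cU^-$, while $Y$
vanishes on $x^-M'$ whenever $x^-$ involves some $F_i$ with $i\notin J$. So
the restriction $Y\to(v_{N\lam}\ot M)^*$ is injective, hence bijective. Choose
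$\eta\in Y$ with $\eta(v_{N\lam}\ot\,\cdot\,)=\xi$, and put
$c=c_{\eta,v_{N\lam}\ot v}\in\bC$. Then $\pi(c)=\pi(d^Nf)\in H$, so $c\in C$
and $\pi(f)=t^{-N}\pi(c)$.

Finally, let $A'\subset A$ be spanned by finitely many basis vectors. Then
$A'/(A'\cap C)$ is finitely generated and torsion free, so it embeds in a free
module. As $\Z_q$ has global dimension two, $A'\cap C$ is projective. Hence
$C$ is flat, and so is the increasing union $H$ of the copies $t^{-N}\pi(C)$
of $C$.
\end{proof}

By flatness $H\ot H$ is torsion free, so $H$ is a quotient Hopf algebra of
$A$. The first paragraph of the proof also shows that an element of $H$ whose
values are all divisible by $q-1$ is divisible by $q-1$ in $H$. So $H$
specializes to $\cO(P)$ at $q=1\in\C$. Over any $R$ we define
$H=\cO_q(P)$ by extension of scalars.

\subsection{Cleaving maps and coinvariants}

For $\emptyset\ne I\subset\cI$ let $\cS_I$ be the Ore set generated by the
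$d_{w\lam}$, $w\in I$. Put
$$A_I=A\,\cS_I^{-1},\qquad B_I=(\Gamma\,\cS_I^{-1})_0 ,$$
where the subscript means right weight zero. Thus $B_I$ is the projective
localization of $\tilde\cO_q(G/P)$. We write $A_w$, $B_w$ when $I=\{w\}$. All
these are subalgebras of $A_\cI$, and they commute with change of the ground
ring. The coaction $\delta=(\mathrm{id}\ot\pi)\Delta$ sends $d_{w\lam}$ to
$d_{w\lam}\ot t$, so it extends uniquely and makes each $A_I$ an $H$-comodule
algebra.

\begin{proposition}\label{cleave}
For each $w\in\cI$ there is an $H$-comodule algebra map $j_w:H\to A_w$, given
over $\Z_q$ by
$$j_w\big(t^{-N}\pi(c)\big)=\tau_w(d)^{-N}\,\tau_w(c),\qquad c\in C.$$
\end{proposition}

\begin{proof}
It is enough to take $R=\Z_q$. Let $s_iy$ be a final segment of the reduced
expression of $w$. Then $(y\lam,\alpha_i)\ge0$. If equality held, we could
delete this $s_i$ without changing $w\lam$, against the minimality of $w$. So
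$(y\lam,\alpha_i)>0$. For a top weight $\mu$ of $V(\nu)$ and $n>0$ it follows
that
$$(y\lam,\,y\mu+n\alpha_i)>(\lam,\nu),$$
so $y\mu+n\alpha_i$ is not a weight of $V(\nu)$. Hence
$\tau_y(C)\cdot F_i^{(n)}=0$, and by (\ref{T1}) the map $\tau_i$ is
multiplicative on $\tau_y(C)$. By induction $\tau_w:C\to A$ is an algebra map.

By Lemma \ref{gauss}, $H$ is the ring of left fractions of $C$ at the powers
of $d$. Since $\tau_w(d)\doteq d_{w\lam}$ is invertible in $A_w$, the map
$\tau_w|_C$ extends to the algebra map $j_w$. The identity
$\delta j_w=(j_w\ot\mathrm{id})\Delta$ can be checked over $\Q(q)$, as
$A_w\ot H$ is flat. It holds on $\pi(C)$ because $\Delta\bC\subset\bC\ot\bA$
and $\Delta\tau_w=(\tau_w\ot\mathrm{id})\Delta$. Both sides are algebra maps,
so it holds on $H$.
\end{proof}

We grade $A_w$ by assigning to left weight $\mu$ and right weight $\nu$ the
integer
\begin{equation}\label{deg}
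\deg_w=(w\lam,\mu)-(\lam,\nu).
\end{equation}

\begin{proposition}\label{coinv}
We have $A_I^{\co H}=B_I$. The algebra $B_w$ is generated by
$\Gamma_\lam d_{w\lam}^{-1}$. It lies in degrees $\deg_w\le0$, and its part of
degree zero is $R$.
\end{proposition}

\begin{proof}
By Proposition \ref{cleave} and Observation \ref{smash}, for the first claim
we may take $R=\Z_q$. Clearly $B_I$ is coinvariant. Let $as^{-1}$ be
coinvariant, with $a\in A$ and $s$ a product of $n$ generators of $\cS_I$.
Then $\delta a=a\ot t^n$. By the Peter--Weyl decomposition
$a=c_{\xi,v_{n\lam}}$ for some $\xi$, and $\xi$ is integral on the lattice
since $a\in A$. So $a\in\Gamma_{n\lam}$.

Put $e=d_{w\lam}$ and write $\Gamma_\lam=Re\oplus Y$, where $Y$ is spanned by
the other basis vectors. Formula (\ref{comm}) with $x=e$ and $g\in Y$ gives
$eY\subset Ye+Y^2$. With $Z=Ye^{-1}$ and $\sigma(a)=eae^{-1}$ this reads
$\sigma(Z)\subset Z+Z\sigma(Z)$. Hence, for every $m$,
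$$\sigma(Z)\subset Z+Z^2+\dots+Z^m+Z^m\sigma(Z).$$
Both $Z$ and $\sigma(Z)$ lie in finitely many strictly negative degrees, so
for large $m$ the last summand can be dropped. Thus the algebra generated by
$Z$ is $\sigma$-stable. By Lemma \ref{square} it contains
$$\Gamma_{n\lam}e^{-n}=(R+Z)\,\sigma(R+Z)\cdots\sigma^{n-1}(R+Z)$$
for all $n$, so it equals $B_w$.
\end{proof}

\subsection{The quantum principal bundle}

Put $\cF(\emptyset)=0$ and, for a nonempty open set $U\subset G/P$,
$$\cF(U)=\bigcap_{x\in U}A_{I(x)}\subset A_\cI .$$
Only finitely many algebras occur and $H$ is flat, so this is an $H$-comodule
subalgebra. The restriction maps between nonempty opens are the inclusions.
Any two nonempty opens meet, so compatible sections on the members of a cover
are one and the same element of $A_\cI$. Hence $\cF$ is a sheaf. We can now
state the main result.

\begin{theorem}\label{main}
Let $G$ be a connected semisimple group, $P$ a proper parabolic subgroup and
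$\lam$ a dominant character defining a projective embedding of $G/P$. Let $q$
be an invertible element of a commutative ring $R$, and let $\cO_q(G)$,
$\cO_q(P)$ be the standard quantizations over $R$. Then:
\begin{enumerate}
\item The algebra $\tilde\cO_q(G/P)$ is generated in degree one, and its part
of degree $n\ge0$ is $\{f\in\cO_q(G)\mid\delta f=f\ot\pi(d)^n\}$. Each $\cS_I$
is an Ore set of non zero divisors in $\tilde\cO_q(G/P)$ and in $\cO_q(G)$.

\item The sheaf $\cF$ of $\cO_q(P)$-comodule algebras satisfies
$$\cF(U_I)=\cO_q(G)\,\cS_I^{-1},\qquad\cF(G/P)=\cO_q(G),$$
and $\prod_{w\in\cI}\cF(U_w)$ is left and right faithfully flat over
$\cO_q(G)$.

\item The subsheaf $\cO_{G/P}=\cF^{\co\cO_q(P)}$ assigns to $U_I$ the
projective localization of $\tilde\cO_q(G/P)$ at $\cS_I$. The algebra
$\cO_{G/P}(U_w)$ is generated by the ratios $xd_{w\lam}^{-1}$ with $x$ of
degree one.

\item $\cF$ is a locally trivial quantum principal bundle over
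$(G/P,\cO_{G/P})$. For every open $U\subset U_w$ the map $j_w$ induces an
isomorphism
$$\cF(U)\simeq\cO_{G/P}(U)\,\#\,\cO_q(P).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (4) is Proposition \ref{cleave} with Observation \ref{smash}, since
$A_w\subset\cF(U)$.

By (\ref{conjw}), $d_{w\lam}\doteq\prod_{i\notin J}d_{w\omega_i}^{\lam_i}$,
with the factors in any order. So $\hG\cS_I^{-1}=\hG_{K(I)}$, and $B_I$ is its
part of right weight zero. Propositions \ref{coinv} and \ref{meet} and
Observation \ref{divisors} give
$$\cF(U_I)^{\co H}=\bigcap_{x\in U_I}B_{I(x)}=B_I .$$
With Proposition \ref{coinv} this proves (3).

For $w\in I$, part (4) now gives $\cF(U_I)=B_I\,j_w(H)\subset A_I$, and the
opposite inclusion is clear. Every $d_{w\lam}$ is locally nilpotent on the
right module $\cF(G/P)/A$, which therefore vanishes by Proposition
\ref{cover}. The same proposition shows that the flat module $\prod_wA_w$ is
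faithfully flat on each side. This proves (2).

If $f\in A$ and $\delta f=f\ot t^n$, then
$f\in B_wd_{w\lam}^n\subset\hG_{K(\{w\})}$ for all $w\in\cI$. The sets
$K(\{w\})$ have empty intersection, so $f\in\Gamma_{n\lam}$ by Proposition
\ref{meet}. The rest of (1) is Lemma \ref{square} and Proposition \ref{ore}.
\end{proof}

\section{Examples}\label{s5}

In this section $R=\C[q,q^{-1}]$. We write $a_{kl}$ for the generators of
$\cO_q(\rSL_n)$, $p_{kl}=\pi(a_{kl})$, and $D^{K'}_K$ for the quantum minor
with rows $K$ and columns $K'$. We omit $K'$ when it consists of the first
columns.

\begin{example}
Let $G=\rSL_n$ and $\lam=\omega_r$, so that $G/P$ is the Grassmannian of
$r$-planes. Then $\cI$ consists of the permutations $w$ increasing on
$\{1,\dots,r\}$ and on its complement, and $d_{w\lam}\doteq D_K$ with
$K=\{w(1),\dots,w(r)\}$. The algebra $C$ contains $a_{kl}$ for $k\le r$. For
$k,l>r$ it contains $D^{1,\dots,r,l}_{1,\dots,r,k}$, whose image under $\pi$
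is $t\,p_{kl}$. Hence
$$j_w(p_{kl})\doteq a_{w(k)\,l}\quad(k\le r),\qquad
j_w(p_{kl})\doteq D_K^{-1}\,D^{1,\dots,r,l}_{K\cup\{w(k)\}}\quad(k,l>r).$$
For $r=1$ the sheaf $\cF$ is that of \cite[\S5]{afl}.
\end{example}

The next example shows that these bundles cannot be obtained by verifying the
assumptions of \cite[Theorem 4.8]{afl} for the Pl\"ucker coordinates.

\begin{example}
Let $n=4$, $r=2$, and put $x=D_{13}$, $y=D_{24}$, $v=D_{14}D_{23}$. We claim
that the powers of $y$ are not an Ore set in $A[x^{-1}]$. Up to replacing $q$
by $q^{-1}$, the relations of the quantum Grassmannian \cite{klr} give
$$xv=q^2vx,\qquad vy=q^2yv,\qquad xy-yx=(q-q^{-1})v .$$
So $v$ commutes with $xy$, and by induction
$$y^mx^m=\prod_{k=1}^m\big(xy-q(1-q^{-2k})v\big)\in c_mv^m+xyA,
\qquad0\ne c_m\in R .$$
The Ore condition would give $x^{-1}y^m\in yA[x^{-1}]$ for some $m$, hence
$y^mx^{m+l+1}\in xyA$ for large $l$. Then $c_mv^mx^{l+1}\in xyA$, and
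cancelling $x$ we get $c_mx^lv^m\in yA$. Since $y$ is not a zero divisor
modulo $q-1$, we may remove all factors $q-1$ from $c_m$ and then put $q=1$.
It follows that $D_{24}$ divides $D_{13}^l(D_{14}D_{23})^m$ in $\cO(\rSL_4)$,
which is false. Restriction to a diagonal block $\rSL_4\subset\rSL_n$ gives
the same failure whenever $2\le r\le n-2$.
\end{example}

\begin{remark}
The conditional theorem of \cite{afl} allows any quantization of $G$, while an
unconditional one must restrict the quantization. For the Jordanian
deformation of $\rSL_2$ \cite{dmmz}, with parameter $h=q-1$, the first column
$a,c$ generates the algebra $\Gamma$ with basis $a^kc^l$ and relation
$ac-ca=hc^2$. Here $ca^m\equiv(-h)^mm!\,c^{m+1}\not\equiv0$ modulo $a\Gamma$,
so the powers of the quantum section $a$ are not an Ore set.
\end{remark}

\section{Locally cleft bundles from twists}\label{s6}

\subsection{Multiparametric deformations}

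Let $\gamma:X\times X\to R^\times$ be a bicharacter, with commutator
$\beta(\mu,\mu')=\gamma(\mu,\mu')\gamma(\mu',\mu)^{-1}$. For an algebra $E$
graded by left and right weights, let $E^\gamma$ be $E$ with the product
$$f\bullet f'=\gamma(\mu,\mu')\,\gamma(\nu,\nu')^{-1}ff',$$
where $f,f'$ have weights $(\mu,\nu)$, $(\mu',\nu')$. With unchanged
coproducts, $A^\gamma$ and $H^\gamma$ are the multiparametric quantum groups
$\cO_{q,\gamma}(G)$ and $\cO_{q,\gamma}(P)$. Products of homogeneous elements
change only by units, so $A_I^\gamma$ is the Ore localization of $A^\gamma$ at
the $d_{w\lam}$, $w\in I$. The assignment $\cF^\gamma(U)=\cF(U)^\gamma$ is a
sheaf of $H^\gamma$-comodule algebras with global sections $A^\gamma$, and its
coinvariants on $U_I$ are $B_I^\gamma$.

\begin{theorem}\label{twcleft}
For all $G$, $P$, $R$, $q$ and $\gamma$, the sheaf $\cF^\gamma$ is a quantum
principal bundle, cleft on each $U_w$.
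\end{theorem}

\begin{proof}
The map $j_w$ is still a comodule map, and it sends weights $(\mu,\nu)$ to
$(w\mu,\nu)$. The antipode $S$ of $H$ sends them to $(-\nu,-\mu)$. For $h$ of
weights $(\mu,\nu)$ put
$\bar\jmath(h)=\gamma(\mu,\mu)^{-1}\gamma(w\nu,w\nu)\,j_w(Sh)$. Then
$$j_w(h_{(1)})\bullet\bar\jmath(h_{(2)})
=\frac{\gamma(w\nu,w\nu)}{\gamma(w\mu,w\nu)}\,\eps(h),\qquad
\bar\jmath(h_{(1)})\bullet j_w(h_{(2)})
=\frac{\gamma(\mu,\nu)}{\gamma(\mu,\mu)}\,\eps(h).$$
Both equal $\eps(h)$, because $\eps(h)=0$ unless $\mu=\nu$.
\end{proof}

\subsection{The obstruction to local triviality}

\begin{theorem}\label{twtriv}
Assume that $R$ is a domain and $q$ is not a root of unity. For $w\in\cI$, the
comodule algebra $\cF^\gamma(U_w)$ is trivial if and only if
$$\beta(w\mu,w\mu')=\beta(\mu,\mu')\qquad\text{for all }\mu,\mu'\in X .$$
The sheaf $\cF^\gamma$ is locally trivial if and only if this holds for all
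$w\in\cI$. When $G$ is simple, this means that $\beta$ is $W$-invariant.
\end{theorem}

\begin{proof}
The condition says that $\gamma(w\mu,w\mu')/\gamma(\mu,\mu')$ is symmetric. A
symmetric bicharacter of a lattice has the form
$\phi(\mu+\mu')\phi(\mu)^{-1}\phi(\mu')^{-1}$ with $\phi:X\to R^\times$. Then
$h\mapsto\phi(\mu)j_w(h)$, for $h$ of left weight $\mu$, is a comodule algebra
map $H^\gamma\to A_w^\gamma$.

Conversely, let $j:H^\gamma\to A_w^\gamma$ be a comodule algebra map. We may
replace $R$ by its fraction field. Grade $H$ by $(\lam,\mu-\nu)$. The degrees
are nonnegative by the definition of $\bU_P$, and they add under $\Delta$, so
the part $H_0$ of degree zero is a Hopf subalgebra. By Observation
\ref{smash},
$$E:=\delta^{-1}(A_w\ot H_0)=B_w\,j_w(H_0).$$
This is a subalgebra for both products, and it contains $j(H_0)$. By
Proposition \ref{coinv} it lies in degrees $\le0$ for the grading (\ref{deg}),
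and its part of degree zero is $j_w(H_0)$. The projection $p_0$ onto this part
is therefore multiplicative. Put $\chi=\eps\,j_w^{-1}p_0\,j:H_0\to R$. The map
$j$ preserves right weights, and $\eps$ vanishes unless the two weights agree.
So $\chi(1)=1$ and, for $h,h'\in H_0$ of weights $(\mu,\nu)$, $(\mu',\nu')$,
\begin{equation}\label{chi}
\gamma(\mu,\mu')\,\chi(hh')=\gamma(w\nu,w\nu')\,\chi(h)\chi(h').
\end{equation}

Fix $\nu\in X^+$. Let $t_{ab}\in H_0$ be the matrix coefficients of
$V_L(\nu)\subset V(\nu)$ in the canonical basis, whose vectors have weights
$\mu_a$, with $\mu_0=\nu$. Apply (\ref{chi}) to the identities
$$\sum_ct_{ac}S(t_{cb})=\delta_{ab}=\sum_cS(t_{cb})S^2(t_{ac}).$$
In terms of the matrices
$$Q=\big(\chi(t_{ab})\big),\quad Q'=\big(\chi(S^2t_{ab})\big),\quad
Y=\big(\gamma(w\mu_a,w\mu_a)^{-1}\chi(St_{ab})\big),$$
we obtain $QY=Q'Y=\mathrm{diag}\big(\gamma(\mu_a,\mu_a)^{-1}\big)$. So $Q$ is
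invertible and $Q=Q'$. But $S^2t_{a0}=q^{(2\rho,\nu-\mu_a)}t_{a0}$, where
$2\rho$ is the sum of the positive roots. As $q$ is not a root of unity,
$Q_{a0}=0$ for $a\neq0$. Hence $\chi(\pi(d_\nu))=Q_{00}\neq0$.

The elements $\pi(d_\nu)$ commute with each other, so (\ref{chi}) shows that
$\gamma(w\nu,w\nu')/\gamma(\nu,\nu')$ is symmetric on $X^+$, hence on $X$.
This proves the first claim. The second follows because every open set
containing $wP$ contains $U_w$.

Finally let $G$ be simple. The set $\cI$ is closed under taking final segments
of reduced expressions, so it generates a standard parabolic subgroup
$W_{J'}$. The differences $w\lam-\lam$, $w\in\cI$, lie in the span of the
$\alpha_i$, $i\in J'$. They span a nonzero $W$-stable subspace of $\Q\ot X$,
which must be the whole space. So $W_{J'}=W$.
\end{proof}

\begin{remark}
If $\beta$ is $W$-invariant, reflection in a root $\alpha$ gives
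$\beta(\alpha,\mu)^2=1$ for all $\mu$. So for $G$ simple and $q\in\C^\times$
not a root of unity, only finitely many commutators $\beta$ give locally
trivial bundles. In particular the multiparametric bundle over
$\mathbf P^{n-1}$, $n\ge3$, is not locally trivial for generic $\gamma$,
contrary to what is stated in \cite[\S6.3]{afl}. The argument given there
requires the cleaving maps to preserve left weights, whereas $j_w$ transforms
them by $w$. The conclusion that this sheaf is a quantum principal bundle
remains valid by Theorem \ref{twcleft}.
\end{remark}

\end{document}
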